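# ETH-Tight Approximation Schemes for Packing Circles, Squares and Other Fat Objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bin packing, multiple knapsack and minimum container problems whose items are scaled copies of finitely many convex shapes, when the bins may be enlarged by a factor $1+\varepsilon$. The known efficient approximation schemes take time doubly exponential in $1/\varepsilon$. In the plane, we give deterministic schemes whose running time is $2^{O(\varepsilon^{-1}\log^4(1/\varepsilon))}$ times a polynomial. Under the Exponential Time Hypothesis (ETH), the exponent cannot be lowered to $\varepsilon^{-1+\gamma}$ for any $\gamma>0$, even for circles or for squares. Our upper bound holds in every fixed dimension $d$ after computing, in time $2^{\tilde O(1/\varepsilon^{d-1})}$, a table that is independent of the instance. The main ingredient is a structural theorem that replaces the usual removal of medium items: the items of each subbin need to span only $O(\log^2(1/\varepsilon))$ dyadic scales, even if the sizes have no gap.

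## 1 Introduction

A geometric packing problem asks for a placement of given objects inside containers, with disjoint interiors. One may want to use few containers, to use small ones, or to select the most valuable objects that fit.

Deciding whether given squares, or given circles, fit in a square is NP-hard [12, 22], and this has motivated a long search for approximation schemes. Bansal et al. [2] gave an asymptotic scheme for bin packing of hypercubes. Miyazawa et al. [23] did so for circles, using slightly enlarged bins, a relaxation known as *resource augmentation*. Chagas, Dell'Arriva and Miyazawa [7] then treated any constant number of convex fat shapes. Their schemes are *efficient*: the running time is a polynomial multiplied by a function $f(1/\varepsilon)$.

For circles, their bound is $f(r)=2^{r^{3r^6}}$. As far as we know, no earlier scheme for items of unrestricted sizes is singly exponential in $1/\varepsilon$, even for squares. In contrast, the one-dimensional counterpart, makespan scheduling, is well understood. It has a scheme with $f(r)=2^{\tilde O(r)}$ [17], which is essentially optimal under ETH [9]. We show that the same answer holds in the plane.

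### 1.1 Our contribution

Fix a dimension $d\ge2$, a finite set $\mathcal K$ of convex bodies called *shapes*, and a convex body $B$ called the *bin*. All are described by polynomial inequalities with rational coefficients. An *item* is a body $sK$, where $K\in\mathcal K$ and the *size* $s$ is a positive rational. Items are placed either by translations or by arbitrary rigid motions, and our algorithms handle both models. An instance lists $n$ items and has encoding length $L$.

**Problem 1 (Bin Packing, BPP).** Pack all items using as few copies of $B$ as possible.

**Problem 2 (Multiple Minimum Container, MMCP).** Given $m$, find the least $\lambda$ such that all items fit in $m$ copies of $\lambda B$.

**Problem 3 (Multiple Knapsack, MKP).** Given $m$ and nonnegative item profits, pack a most profitable set of items in $m$ copies of $B$.

Write $k=\log_2(1/\varepsilon)$. Hidden constants depend only on $d$, $\mathcal K$ and $B$.

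**Theorem 1.** *Given $\varepsilon$, a table of size $2^{O(k^4/\varepsilon)}$ can be computed in time $2^{O(k^4/\varepsilon+k/\varepsilon^{d-1})}$. With this table, each of the following can be found deterministically in time $2^{O(k^4/\varepsilon)}L^{O(1)}$:*

* *(a) for BPP, a packing in at most $\mathrm{OPT}$ copies of $(1+\varepsilon)B$;*
* *(b) for MMCP, a $(1+\varepsilon)$-approximate solution;*
* *(c) for MKP, a packing in $m$ copies of $(1+\varepsilon)B$ with profit at least $(1-\varepsilon)\mathrm{OPT}$.*

*In (c), profit at least $\mathrm{OPT}$ is attainable in the same time if $m\le(1/\varepsilon)^{O(1)}$, and in time $2^{O(k^6/\varepsilon^2)}L^{O(1)}$ for every $m$.*

For $d=2$, computing the table does not increase the time bound. For example, the smallest square or disk that holds $n$ given circles can be approximated within $1+\varepsilon$ in time $2^{\tilde O(1/\varepsilon)}L^{O(1)}$.

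**Theorem 2.** *Assume ETH and let $\gamma>0$. None of (a), (b), (c) can be achieved in time $2^{O(\varepsilon^{-1+\gamma})}L^{O(1)}$ in any of the following cases:*

1. *circles in a fixed rectangle;*
2. *axis-parallel squares in a square;*
3. *axis-parallel hypercubes in a fixed box, in any dimension $d\ge 2$.*

*Under non-uniform ETH, this remains true if a table of size $2^{O(\varepsilon^{-1+\gamma})}$, depending only on $\varepsilon$, is provided for free.*

Thus the power of $1/\varepsilon$ in the exponent is optimal in the plane. In every dimension, it is optimal for the cost per instance.

### 1.2 Our technique

Call a range of sizes between consecutive powers of two an *octave*. The schemes of [2, 7, 23] remove bands of *medium items* of negligible volume, so that the remaining levels are far apart in size and can be packed independently. The bands come from the pigeonhole principle. A level therefore spans $\Omega(1/\varepsilon)$ octaves, and one of its bins may hold $2^{\Omega(1/\varepsilon)}$ items.

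We instead compare the volume of a band with the volume that is still *free* at its scale. If the band occupies a constant fraction of the free volume, then the free volume drops by a constant factor. With resource augmentation this can happen only $O(k)$ times. Every other band is sparse, although it may be far too voluminous to discard.

Our key lemma shows that a sparse band separates the scales as well as a gap does. However the larger items are rearranged, the smaller ones can be packed again with almost no loss. To prove it, we lay independent random translates of the old packing over the new region, letting each one fill the holes left by its predecessors.

This leads to a linear program whose subbins span only $O(k^2)$ octaves, and hence involve $\tilde O(1/\varepsilon)$ rounded sizes. Their configurations are listed once by dynamic programming.

### 1.3 Other related work

Hierarchies of subbins come from [23]. Rounding a configuration program one level at a time, and discretizing the rotations, follow [7]. Our table adapts the shifted quadtrees of Erlebach et al. [14] and Chan [8]; see [6] for lower bounds on spatial shifting. The random overlay is inspired by Matheron's dead leaves model, whose use for generating dense packings is discussed by Jeulin [19].

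The numerical part of our lower bound is a variant of the theorem of Chen, Jansen and Zhang [9], and uses their idea of relaying information through intermediate items. Progression-free sets appear in related reductions [10].

Without augmentation, schemes are known for the knapsack problem with squares and hypercubes [5, 15] and with hyperspheres [1, 7], and for asymptotic bin packing of some classes of polygons [11]. Those guarantees are incomparable with ours.

### 1.4 Organization of the text

Section 2 sets up the rounding and the configurations. Section 3 proves the structural theorem and gives the scheme for MKP. Section 4 treats BPP and MMCP, Section 5 proves the lower bounds, and Section 6 concludes. Auxiliary lemmas are proved in the appendix.

## 2 Preliminaries

We assume that $m\le n$ and that $\varepsilon=2^{-k}$ for a sufficiently large integer $k$. It suffices to obtain errors $O(\varepsilon)$. Placed items are regarded as open sets.

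After translating and scaling, there is a rational constant $\rho\le1/8$ with the following properties. Every shape contains the ball of radius $\rho$ about the origin and lies in the ball of radius $1/8$. The bin has the origin in its interior and lies in the ball of radius $\rho$. Hence every item that fits has size at most $1$.

For a set $A$, let $\partial_rA$ consist of the points $x\in A$ such that the closed ball of radius $r$ about $x$ is not contained in $A$. Then

$$\partial_r(A\cup A')\subseteq\partial_rA\cup\partial_rA',\qquad \partial_r(A\cap A')\subseteq(\partial_rA\cap A')\cup(A\cap\partial_rA').\tag{1}$$

If a convex set $X$ contains a ball of radius $a$, scaling about the center of that ball gives

$$\operatorname{vol}(r\text{-neighborhood of }X)\le(1+r/a)^d\operatorname{vol}X,\qquad \operatorname{vol}\partial_rX\le d(r/a)\operatorname{vol}X.\tag{2}$$

### 2.1 Octaves, Types and Padding

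Octave $j$ consists of the sizes in $(2^{-j-1},2^{-j}]$. Let $J=O(L)$ be the last octave occurring in the instance.

Replace each shape $K$ by a rational polytope $\tilde K$ with $K\subseteq\tilde K\subseteq(1+\varepsilon)K$. We may take $\tilde K=(1+\varepsilon)\operatorname{conv}(K\cap\varepsilon^2\mathbb Z^d)$. Define $\tilde B$ in the same way. Round each size in octave $j$ up to a multiple of $\varepsilon2^{-j-1}$.

The resulting polytopes are the *types*. There are $T=|\mathcal K|/\varepsilon$ of them per octave. A type $I$ has octave $j(I)$ and volume $v_I$, and it is *large* if $j(I)<k$. Its *padded* version is $\hat I=(1+\varepsilon)I$. Both $I$ and $\hat I$ have diameter at most $2^{-j(I)}$ and contain a ball of radius $\rho2^{-j(I)-1}$.

Let $B_1=(1+\varepsilon)^4\tilde B$. Suppose that some items fit in $m$ copies of $B$. Scaling their packing by $(1+\varepsilon)^3$ shows that their padded versions fit in $m$ copies of $B_1$ and leave a free volume of $\Omega(\varepsilon m)$.

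### 2.2 Packing Items in Cells

A *cell of level $h$* is a cube of the grid $2^{-h}\mathbb Z^d$. By (2), the cells of level $h$ meeting a copy of $I$ have total volume at most

$$\beta_h(I)=v_I\left(1+\tfrac{2d}{\rho}\,2^{j(I)-h}\right)^d.$$

This is $v_I(1+O(2^{j(I)-h}))$ when $h\ge j(I)$.

An item of octave $j$, padded or not, fits in a cell of level $j$ and occupies a constant fraction of it. We will use the following *consecutive filling* of a list of cells of level $t$ with items of octaves at least $t$. Order the dyadic subcells depth-first, process the items by increasing octave $j$, and give each item the first unused cell of level $j$. This leaves no gaps between the assigned cells. In particular, the items of octaves greater than $j$ are covered by cells of level $j$ whose total volume is at most $2^{-dj}$ plus a constant times the volume of these items.

**Lemma 3.** *Let $B'=\lambda\tilde B$ with $1\le\lambda\le2$. Items that are not large and have total volume $O(\varepsilon m)$ can be packed in polynomial time in $m$ copies of the shell $(1+O(\varepsilon))B'\setminus B'$.*

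### 2.3 Configurations

Let $D=\Theta(k^2)$ be a depth parameter, fixed in the proof of Theorem 8.

A *candidate* is a placement of a type $I$ whose translation lies in $\varepsilon^22^{-j(I)}\mathbb Z^d$. If rotations are allowed, its rotation comes from a fixed $\varepsilon^2$-net of $(1/\varepsilon)^{O(1)}$ rational rotations. Every placement of $\hat I$ contains a candidate for $I$, because $\hat I$ contains the $\varepsilon\rho2^{-j(I)-1}$-neighborhood of $I$.

Let $Q$ be a cube of side $2^{-q}$, with coordinates taken from its corner. Consider a packing in $Q$ of candidates from octaves $q,\dots,q+D-1$. It is *tidy* if there is a shift $a\in2^{-q-D}\mathbb Z^d\cap[0,2^{-q})^d$ such that every item of octave $j\ge q+k$, translated by $a$, lies in a single cell of level $j-k$.

A *configuration of level $q$* is the vector $C=(C_I)$ counting the items of a tidy packing by type. A *bin configuration* is defined in the same way, with $Q$ the unit cube centered at the origin and all items inside $B_1$. Both families are closed under deleting items. Configurations of different levels differ only by scaling.

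**Lemma 4.** *A packing of padded items of octaves $q,\dots,q+D-1$ in $Q$ yields a configuration of level $q$ after deleting at most a $2d\varepsilon$ fraction of its volume. Only items of octaves at least $q+k$ are deleted. The same holds for $B_1$ and bin configurations.*

**Lemma 5.** *There are $2^{O(D^2/\varepsilon)}$ configurations of level $0$ and bin configurations. They can be listed, each with a packing, in time $2^{O(D^2/\varepsilon+k/\varepsilon^{d-1})}$.*

This list is the table of Theorem 1. We also need the following result.

**Theorem 6 (Eisenbrand and Weismantel [13]).** *Consider an integer program $\max\{c^\top x:Ax=b,\ x\ge0\}$ with $r$ equations and integer entries $|A_{ij}|\le\Delta$. It can be solved in time $(r\Delta)^{O(r)}$ times a polynomial in $\|b\|_\infty$ and the input length. With upper bounds on the variables, it can be solved in time $(r\Delta)^{O(r^2)}$ times a polynomial in the input length.*

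## 3 The Multiple Knapsack Problem

Throughout this section, $w=4k$.

### 3.1 Transferring a Packing to Another Region

The next lemma moves a packing between two regions of unrelated geometry. The first $w$ octaves must be sparse, but the later ones may be packed arbitrarily tightly. Its hypotheses involve a constant $\delta_0$, whereas its loss is only $\varepsilon^2$.

**Lemma 7.** *There is a constant $\delta_0>0$ with the following property. Let $\Omega^*$ and $\Omega$ be bounded Boolean combinations of polytopes. Suppose that $\Omega^*$ holds a packing with $n_I$ padded items of each type $I$, all of octaves at least $t$. Call those of octaves less than $t+w$ the* window items*. Let $V$ be their volume, and put $U=\operatorname{vol}\Omega^*-V$. Assume that*

* *(i) $\operatorname{vol}\Omega\ge\operatorname{vol}\Omega^*$;*
* *(ii) $V\le\delta_0U$ and $T2^{-dt}\le\delta_0U$;*
* *(iii) $\operatorname{vol}\partial_r\Omega+\operatorname{vol}\partial_r(\mathbb R^d\setminus\Omega^*)\le\delta_0U2^tr$ for $0<r\le d2^{-t}$.*

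*Then there is a random packing of padded items in $\Omega$ whose expected number of items of each type $I$ lies between $(1-\varepsilon^2)n_I$ and $n_I$.*

*Proof.* Embed both regions, with their $d2^{-t}$-neighborhoods, in a large flat torus $\mathbb T$ of volume $M$. Let $F$ be $\Omega^*$ minus the window items. It has volume $U$ and contains all other items. Put $\theta_j=2^{-(j-t)/2}$, so that $\theta_{t+w}=\varepsilon^2$.

*Seeds.* For each window type $I$, we first place $b_I=\lceil\theta_{j(I)}n_I\rceil\le n_I$ copies, called *seeds*. By (ii), the seeds of octave $j$ have volume

$$W_j\le\theta_jV+T2^{-dj}\le2\delta_0U\theta_j.$$

By (i) and (iii), the cells of level $t$ inside $\Omega$ have total volume at least $(1-d\delta_0)U$. For small $\delta_0$, consecutive filling therefore places all seeds in them. Let $R_0$ be $\Omega$ minus the seeds.

Fix $t\le j\le t+w$ and $r=2^{-j}$. We apply (2) to the seeds of octaves at most $j$, and we cover the remaining seeds by cells of level $j$. This gives

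$$\operatorname{vol}\partial_rR_0+\sum_Ib_I\operatorname{vol}\partial_r\hat I\le\delta_0U2^{t-j}+O\Big(\sum_{i\le j}W_i2^{i-j}+\sum_{i>j}W_i+2^{-dj}\Big)=O(\delta_0U\theta_j).\tag{3}$$

*The process.* In step $i=0,1,\dots$, translate the given packing by an independent uniform vector $a_i\in\mathbb T$. An item *lands* if its translate is contained in $R_i$. Every landed item outside the window is *kept*.

A landed window item of type $I$ is kept independently, with a probability depending only on $i$ and $I$. We choose this probability as large as possible, subject to the expected number of items of type $I$ kept in steps $0,\dots,i$ being at most $n_I-b_I$.

Let $H_i$ be the complement in $\mathbb T$ of the union of $F+a_i$ and the window items kept in step $i$. Set $R_{i+1}=R_i\cap H_i$. The items kept in step $i$ lie in $R_i\setminus R_{i+1}$. Hence the seeds and all kept items form a packing in $\Omega$.

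Let $\lambda_I$ be the expected total number of kept items of type $I$. For a window type, $\lambda_I$ is the minimum of $n_I-b_I$ and the expected total number of landed items of that type.

*Volume.* Put $\alpha_i=\mathbb E[\operatorname{vol}R_i]/M$ and $Z=\sum_i\alpha_i$. Since $a_i$ is independent of $R_i$, the expected volume of $R_i\cap(F+a_i)$ is $U\alpha_i$. Thus $\alpha_{i+1}\le(1-U/M)\alpha_i$, and $Z$ is finite. Adding up the volume removed in all steps gives

$$\operatorname{vol}R_0=UZ+\sum_I\lambda_I\operatorname{vol}\hat I.$$

Here and in (5), the sum is over window types. By (i), $\operatorname{vol}R_0\ge U+\sum_I(n_I-b_I)\operatorname{vol}\hat I$. As $\lambda_I\le n_I-b_I$, we obtain $Z\ge1$.

*Boundary.* With $r=2^{-j}$, put $\Lambda_j=\sum_i\mathbb E[\operatorname{vol}\partial_rR_i]/M$. An item of octave at least $j$ lands whenever a fixed point of it falls in $R_i\setminus\partial_rR_i$. Therefore

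$$\mathbb E[\text{number of landed items of type }I]\ge(Z-\Lambda_j)\,n_I\qquad\text{if }j(I)\ge j.\tag{4}$$

By (1), $\partial_rR_{i+1}$ is covered by $\partial_rR_i\cap H_i$ and $R_i\cap\partial_rH_i$. The first set avoids $F+a_i$, so its expected volume is at most $(1-U/M)\,\mathbb E[\operatorname{vol}\partial_rR_i]$.

For the second set, note that $H_i-a_i$ is the union of $\mathbb T\setminus\Omega^*$ and the window items not kept in step $i$. A kept item lies entirely in $R_i$. Hence

$$\mathbb E[\operatorname{vol}(R_i\cap\partial_rH_i)]\le\alpha_i\operatorname{vol}\partial_r(\mathbb T\setminus\Omega^*)+\sum_X\big(\alpha_i-\Pr[X\text{ is kept in step }i]\big)\operatorname{vol}\partial_rX,$$

where $X$ ranges over the window items. Summing over $i$ and rearranging, we get

$$U\Lambda_j\le\operatorname{vol}\partial_rR_0+Z\operatorname{vol}\partial_r(\mathbb T\setminus\Omega^*)+\sum_I(Zn_I-\lambda_I)\operatorname{vol}\partial_r\hat I.\tag{5}$$

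*Conclusion.* Let $\mu\ge0$ be the least number such that $\Lambda_j\le\theta_j+(Z-1)+\mu$ for all $t\le j\le t+w$. For a window type, either $\lambda_I=n_I-b_I$, or $\lambda_I\ge(Z-\Lambda_{j(I)})n_I$ by (4). In both cases,

$$Zn_I-\lambda_I\le b_I+(Z-1+\mu)n_I.$$

Insert this in (5), and use (3), (iii) and $\sum_In_I\operatorname{vol}\partial_r\hat I\le V\le\delta_0U$. For small $\delta_0$, this gives

$$\Lambda_j\le O(\delta_0)\theta_j+2\delta_0(Z-1)+\delta_0\mu\le\theta_j+(Z-1)+\delta_0\mu.$$

By minimality, $\mu\le\delta_0\mu$. So $\mu=0$, that is, $Z-\Lambda_j\ge1-\theta_j$.

Now (4) shows that $\lambda_I=n_I-b_I$ for every window type. Together with the seeds, such a type has expected count $n_I$. For the other types, (4) with $j=t+w$ gives $\lambda_I\ge(1-\varepsilon^2)n_I$. If $\lambda_I>n_I$, we delete items of type $I$ at random to bring the expectation down to $n_I$. ∎

### 3.2 Structural Theorem

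A *subbin* is a triple $\sigma=(q,e,C)$, where $q<e\le q+D$ and $C$ is a configuration of level $q$ that uses only octaves less than $e$. It reserves a whole cell of level $q$ until level $e$. From then on it is *released*, and only its items obstruct smaller subbins. Accordingly, its *load* at level $h$ is

$$\ell_h(\sigma)=\begin{cases}0&\text{if }h<q,\\2^{-dq}&\text{if }q\le h<e,\\ \sum_IC_I\beta_h(I)&\text{if }h\ge e.\end{cases}$$

**Theorem 8.** *Suppose that a set of items, $n_I$ of which have type $I$, fits in $m$ copies of $B$. Then there exist an integer $t_0\in[w,D]$, a sum $N$ of $m$ bin configurations using only octaves less than $t_0$, and weights $x_\sigma\ge0$ on subbins with $t_0\le q\le J$, such that the following hold for $y_I=\sum_\sigma x_\sigma C_I$.*

1. *We have $N_I+y_I\le n_I$ for all types and $N_I=n_I$ for large types. Moreover, $\sum_Iv_I(n_I-N_I-y_I)=O(\varepsilon m)$.*
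2. *For every $h\ge t_0$, we have $\sum_IN_I\beta_h(I)+\sum_\sigma x_\sigma\ell_h(\sigma)\le m(\operatorname{vol}B_1+\varepsilon)$.*

*Proof.* Take the packing of the padded items in $m$ disjoint copies of $B_1$ from Section 2.1. Let $V_j$ be the volume of its items of octave $j$, and let

$$U_j=m\operatorname{vol}B_1-\sum_{i<j}V_i.$$

Then $U_0=O(m)$, and $U_j=\Omega(\varepsilon m)$ for all $j$.

*Runs.* Let $\delta$ be a sufficiently small constant. Divide the octaves into *bands* $[gw,(g+1)w)$ for $g\ge0$. A band is *heavy* if $U_{gw}>(1+\delta)U_{(g+1)w}$, and *light* otherwise. There are $O(k)$ heavy bands. If $h$ lies in a light band whose predecessor is also light, then

$$\sum_{j\le h}V_j2^{j-h}\le3\delta U_h+O(\varepsilon^4m)\le4\delta U_h.\tag{6}$$

Mark the first band. Also mark every heavy band, the two bands before it and the band after it. A *run* is a maximal interval of marked bands. There are $O(k^2)$ marked octaves, and we let $D$ be this bound.

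Unmarked bands are light, and so is the last band of each run. Every run other than the first begins with two light bands, followed by a heavy one.

*The first run and the unmarked octaves.* Let the first run be $[0,t_0)$. Apply Lemma 4 to its items in each bin, and let $N$ be the sum of the resulting configurations. Each item of an unmarked octave $j$ receives its own subbin, with $q=j$ and $e=j+1$.

*The later runs.* Consider another run $[t-w,e)$, and put $U=U_{t+w}$. The three bands covering $[t-2w,t+w)$ are light. In particular $U_{t-w}\le2U$. We also have $t\ge3w$.

Let $\Gamma$ be a union of cells of level $t-w$, just enough to have volume at least $U_{t-w}$. Then $\operatorname{vol}\Gamma\le U_{t-w}+\varepsilon^{16}$. Place the items of octaves $[t-w,t)$ in $\Gamma$ by consecutive filling. They occupy cells of level $t-w$ of total volume $O(\delta U)$, which we call *coarse*.

Let $\Omega$ be $\Gamma$ minus these items. Let $\Omega^*$ be the union of the $m$ bins minus all items of octaves less than $t$. We apply Lemma 7 to the items of octaves $[t,e)$, and check its hypotheses:

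* Condition (i) holds because $\operatorname{vol}\Omega\ge U_t=\operatorname{vol}\Omega^*$.
* Condition (ii) holds because $[t,t+w)$ is light and $t\ge3w$.
* By (2) and (6), the left side of (iii) is at most
$$O\Big(\varepsilon^4\operatorname{vol}\Gamma+m2^{-t}+\sum_{j<t}V_j2^{j-t}\Big)2^tr=O(\delta U)\,2^tr.$$

From the resulting random packing in $\Omega$, delete the items that are not inside a single cell of level $t-2k$. They lie within distance $2^{-t}$ of the boundaries of those cells, so their volume is $O(\varepsilon^2m)$.

Partition $\Gamma$ into the coarse cells and, elsewhere, cells of level $t-2k$. Each remaining item lies in one part. Lemma 4 turns each part into a subbin released at level $e$. Let $x_\sigma$ be the expected number of times that $\sigma$ is obtained.

*Statement 1.* No expected count exceeds $n_I$, and no large item is deleted. Lemmas 4 and 7 lose an $O(\varepsilon)$ fraction of the volume of each run. The other deletions lose $O(\varepsilon^2m)$ in each of $O(k)$ runs. The total loss is $O(\varepsilon m)$.

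*Statement 2.* Suppose first that $h$ is unmarked. All subbins holding octaves less than $h$ have been released. By (6), the total load is at most

$$\sum_{j<h}V_j\big(1+O(2^{j-h})\big)+O(V_h)\le m\operatorname{vol}B_1-U_h+O(\delta U_h)\le m\operatorname{vol}B_1.$$

Now let $h$ lie in a later run $[t-w,e)$. All subbins holding octaves less than $t-w$ have been released.

If $h<t-2k$, those octaves contribute at most $m\operatorname{vol}B_1-U_{t-w}+O(\delta U)$, by (6) applied at $t-w$. The only other load comes from the coarse cells and is $O(\delta U)$. The total is again at most $m\operatorname{vol}B_1$.

If $h\ge t-2k$, those octaves contribute at most $(1+O(\varepsilon^2))(m\operatorname{vol}B_1-U_{t-w})$. The subbins of the run contribute at most $\operatorname{vol}\Gamma$. The total is at most $m\operatorname{vol}B_1+O(\varepsilon^2m)$. ∎

### 3.3 Packing of the Subbins

Fix $t_0\in[w,D]$ and a sum $N$ of $m$ bin configurations using only octaves less than $t_0$. Consider the following linear program, called $\mathrm{LP}(t_0,N)$. The variable $z_i$ selects item $i$, whose profit is $p_i$. The variable $x_\sigma$ counts copies of a subbin with $t_0\le q\le J$. The variable $u_I$ counts items of type $I$ sent to the shell. Let $c_0$ be a sufficiently large constant.

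$$\begin{aligned}
\max\quad&\sum_ip_iz_i\\
\text{s.t.}\quad&\sum_{i\text{ of type }I}z_i\le N_I+\sum_\sigma C_Ix_\sigma+u_I&&\text{for every type }I,\\
&\sum_IN_I\beta_h(I)+\sum_\sigma\ell_h(\sigma)x_\sigma\le m(\operatorname{vol}B_1+3\varepsilon)&&\text{for }t_0\le h\le J,\\
&\sum_Iv_Iu_I\le c_0\varepsilon m,\\
&u_I=0&&\text{for large }I,\\
&0\le z_i\le1,\quad x_\sigma\ge0,\quad u_I\ge0.
\end{aligned}$$

By Lemma 5, this program has size $2^{O(k^4/\varepsilon)}L^{O(1)}$. It does not refer to the runs, so the algorithm need not guess them.

**Theorem 9.** *Given the $m$ configurations that sum to $N$ and a feasible solution of $\mathrm{LP}(t_0,N)$, we can compute a packing in $m$ copies of $(1+O(\varepsilon))B$ whose profit is at least the value of the solution. The time is polynomial in the size of the program and the solution.*

*Proof.* For fixed $q$ and $e$, the coefficients of $x_\sigma$ are linear in the vector $(1,C)\in\mathbb R^{TD+1}$. By Carathéodory's theorem, we may assume that at most $TD+1$ of these variables are positive. Round every $x_\sigma$ down. The slots lost have total volume at most $\sum_{q\ge w}D(TD+1)2^{-dq}\le\varepsilon$.

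For each type $I$, select its $\lceil\sum_{i\text{ of type }I}z_i\rceil$ most profitable items. The total profit is at least the value of the solution. Assign as many selected items as possible to slots in $N$ and in the remaining subbins, and discard the subbins that receive no item.

All selected large items are assigned, since their constraints have the integer right side $N_I$. One item of each other type adds up to a volume of $\sum_{j\ge k}T2^{-dj}=O(\varepsilon)$. Hence the unassigned items have total volume $O(\varepsilon m)$.

Choose $B_2=(1+O(\varepsilon))B_1$ such that, for every $q\ge w$, the cells of level $q$ inside $B_2$ have total volume at least $\operatorname{vol}B_1+3\varepsilon$. Place the items assigned to $N$ according to the table. Then insert the subbins by increasing level $q$, each in a cell of level $q$ that lies inside a copy of $B_2$ and meets no item placed so far.

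Such a cell exists. A cell meeting an item either lies in an earlier subbin that is not yet released, or meets an item of $N$ or of a released subbin. The volume of all these cells, plus the volume $2^{-dq}$ of the current subbin, is at most the load at level $q$.

The cell can also be found in polynomial time. The valid positions of its corner are the lattice points in a polytope minus at most $n$ polytopes. In fixed dimension, the arrangement of their facet hyperplanes has polynomially many faces, and we search each face with Lenstra's algorithm [21].

Finally, Lemma 3 places the unassigned items in the shells around the copies of $B_2$. ∎

### 3.4 Resource Augmentation Scheme for MKP

The *census* of a set of items is the vector $\nu$ counting its items of each large type. Put $g_I=\lceil\varepsilon m/(TDv_I)\rceil$.

**Algorithm 1.** The input is an instance and a census $\nu$.

1. Enumerate $t_0\in[w,D]$ and all vectors $N$ on the types of octaves less than $t_0$ such that $N_I=\nu_I$ for large types, and $N_I$ is a multiple of $g_I$ in $[0,m/v_I]$ for the others.
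2. Use Theorem 6 to write $N$ as a sum of $m$ bin configurations. Skip $N$ if this is impossible.
3. Solve $\mathrm{LP}(t_0,N)$. If it is feasible, apply Theorem 9.
4. Return the most profitable packing found.

**Theorem 10.** *Given the table, Algorithm 1 runs in time $2^{O(k^4/\varepsilon)}L^{O(1)}$. Its profit is at least that of every set of items with census $\nu$ that fits in $m$ copies of $B$.*

*Proof.* Each of the at most $TD$ coordinates of $N$ has at most $TD/\varepsilon+1$ possible values. The integer program in step 2 has at most $TD+1$ equations and entries $2^{O(D)}$. Since $TD=O(k^2/\varepsilon)$, the time bound follows.

Apply Theorem 8 to a feasible set with census $\nu$. For each type that is not large, round $N_I$ down to a multiple of $g_I$. This removes volume at most $\varepsilon m$, and $N$ remains a sum of $m$ bin configurations. Let $z$ be the indicator vector of the set, and let $u_I=n_I-N_I-y_I$. This is a feasible solution of one of the programs solved in step 3. ∎

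*Proof of Theorem 1 for MKP.* Run Algorithm 1 for every census whose entries are at most $n$ and belong to $\{0\}\cup\{\lceil(1+\varepsilon)^i\rceil:i\ge0\}$. Rounding the census of an optimal solution down to such values, while keeping the most profitable items, loses at most an $\varepsilon$ fraction of the profit. The number of these censuses is $O(\varepsilon^{-1}\ln2n)^{Tk}\le2^{O(k^2/\varepsilon)}n$, because $(\ln 2n)^a\le a!\cdot2n$. This proves (c).

If $m\le(1/\varepsilon)^{O(1)}$, a feasible solution has $(1/\varepsilon)^{O(1)}$ large items. We can then try every census and lose no profit.

To lose no profit for general $m$, we replace the census by a guess $N'_I$, a multiple of $g_I$, for each large type. In step 2 we require only $N'_I\le N_I<N'_I+g_I$ for these types. We also select $N_I$ items of each large type, maximizing their total profit. With one binary variable per large item and bounded slack variables, this is an integer program with $O(TD)$ equations. Theorem 6 solves it in time $2^{O(k^6/\varepsilon^2)}L^{O(1)}$.

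For the right guess, the selected large items are at least as profitable as those of an optimal solution. Any excess over the counts of that solution has volume at most $\varepsilon m$. It raises each load by at most $2\varepsilon m$, since $\beta_h(I)\le2v_I$ for large $I$ and $h\ge w$. The term $3\varepsilon$ in the linear program absorbs this increase. So the program has a feasible solution consisting of the selected large items and all other items of the optimum. ∎

## 4 Other Packing Problems

Give every item profit $1$, and run Algorithm 1 with the census of the whole instance. If the items fit in $m$ copies of $B$, the algorithm packs all of them in $m$ copies of $(1+O(\varepsilon))B$.

*Proof of Theorem 1(a) and (b).* For BPP, try $m=1,\dots,n$ and stop when all items are packed.

For MMCP, let $s$ be the largest size. The optimum lies between $\Omega(s)$ and $O(ns)$. Try the values $\lambda$ of a geometric progression with ratio $1+\varepsilon$ in this range, each time dividing all sizes by $\lambda$ and skipping $\lambda$ if a size exceeds $1$. Every $\lambda\ge\mathrm{OPT}$ succeeds. The least successful value therefore gives a $(1+O(\varepsilon))$-approximation. ∎

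## 5 Lower Bounds

ETH states that 3-SAT with $n$ variables cannot be solved in time $2^{o(n)}$ [16]. Its non-uniform version excludes circuits of that size. In 4-Partition we are given $4m$ integers in $[0,S]$ with sum $mS$, and we must decide whether they can be split into quadruples of sum $S$.

**Lemma 11.** *Under ETH, 4-Partition cannot be decided in time $2^{O((S+m)^{1-\gamma})}$ for any $\gamma>0$. Under non-uniform ETH, it has no circuits of that size.*

*Proof of Theorem 2.* Given an instance of 4-Partition, put $\eta=1/100$, $\varepsilon=10^{-4}/(S+m)$ and $\phi(a)=1+\eta a/S$. In each case we construct at most $13m$ items with two properties:

* if the instance is solvable, the items fit in $m$ copies of $B$;
* if the items fit in $m$ copies of $(1+\varepsilon)B$, the instance is solvable.

Each of (a), (b) and (c) then decides the instance. For (c) we use unit profits and the inequality $13m\varepsilon<1$. The theorem follows from Lemma 11.

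*Circles.* Let $B$ be a $(10+2\eta)\times2$ rectangle. Take $5m$ unit circles and, for each number $a$, two *small* circles of radius $\phi(a)^2/4$.

Given a quadruple of sum $S$, center five unit circles on the horizontal midline, at consecutive distances $2\phi(a)$. In the middle of each of the four gaps, put the two circles for $a$, one against the top side and one against the bottom side. They touch the neighboring unit circles, since $\phi(a)^2+(1-r)^2=(1+r)^2$ for $r=\phi(a)^2/4$. This is a packing.

Conversely, consider a packing in enlarged bins. The centers of the unit circles are within $\varepsilon$ of the midline, so their horizontal distances are at least $2-\varepsilon$. Each bin thus holds exactly five. Consecutive centers are horizontally at most $2.03$ apart, and the extreme ones are within $1.03$ of the ends of the bin.

The horizontal distance between the center of a small circle and that of a unit circle is at least

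$$\sqrt{(1+r)^2-(1-r+2\varepsilon)^2}\ge2\sqrt{r-\varepsilon}\ge\phi(a)-4\varepsilon\ge0.99.\tag{7}$$

Since $r\ge1/4$, every small circle lies in one of the four gaps, with its center in a horizontal range of length $0.05$. This center is horizontally within $1.015$ of the center of a unit circle. Its distance from the midline therefore lies in $[0.72,0.76]$. Centers of small circles are at least $1/2$ apart, so each gap holds at most two. By counting, each holds exactly two.

Assign to each gap the larger of its two numbers. By (7), a gap with number $a$ has length at least $2\phi(a)-8\varepsilon$. The four numbers of a bin thus sum to at most $S+43\varepsilon S/(2\eta)<S+1$, hence to at most $S$. On the other hand, the assigned numbers of all bins sum to at least $mS$. So every gap holds two equal numbers, and the bins solve the instance.

*Squares.* Let $B$ be a square of side $5+\eta$. Add $m$ copies of $S$ and $4m$ zeros to the numbers. Take a small square of side $\phi(a)$ for each number $a$, and $m$ big squares of side $4$.

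Given a solution, put a big square in the upper right corner of each bin and a zero in the lower left corner. Above this zero, stack three zeros and then a copy of $S$. To its right, place a quadruple.

Conversely, each enlarged bin holds one big square. Opposite margins around it have total width less than $1.02$. By symmetry, we may assume that every small square lies in the left or the bottom margin. It is then crossed by the line $x=1/2$ or the line $y=1/2$.

Each of these lines crosses at most five small squares. If it crosses five, one of them contains $(1/2,1/2)$. Since there are $9m$ small squares, both lines cross five in every bin and share a corner square. The numbers along a line sum to at most $S+6\varepsilon S/\eta<S+1$.

All numbers sum to $2mS$, and the $2m$ lines count the corner squares twice. Hence the corners are zeros and every line sums to $S$. Removing the corners and $m$ quadruples $(S,0,0,0)$ leaves a solution.

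*Hypercubes.* Let $B$ have one side $4+\eta$ and $d-1$ sides $1+\eta$. Take a cube of side $\phi(a)$ for each number $a$. A quadruple of sum $S$ fits in a row. In an enlarged bin, every cube is crossed by the long central axis. So there are at most four cubes, and their numbers sum to less than $S+1$. ∎

## 6 Final Remarks

The table compares the dependence on $\varepsilon$ for BPP, MMCP and MKP, with the guarantees (a), (b) and (c).

| Setting | Previously [7] | This work | Lower bound |
|---|---|---|---|
| $d=2$ | doubly exponential | $2^{\tilde O(1/\varepsilon)}$ | $2^{(1/\varepsilon)^{1-o(1)}}$, under ETH |
| $d\ge3$, given the table | – | $2^{\tilde O(1/\varepsilon)}$ | $2^{(1/\varepsilon)^{1-o(1)}}$, under non-uniform ETH |
| $d\ge3$, in total | doubly exponential | $2^{\tilde O(1/\varepsilon^{d-1})}$ | $2^{(1/\varepsilon)^{1-o(1)}}$, under ETH |

Our bins are enlarged in all directions, and we have not treated the strips, binary multiplicities and side constraints of [7]. Three questions remain open. Our lower bounds use many bins; do they also hold for a single container? Can the table be computed faster when $d\ge3$? Does the knapsack problem for circles or squares have a singly exponential scheme without augmentation?

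## References

1. P. Acharya, S. Bhore, A. Gupta, A. Khan, B. Mondal, A. Wiese. Approximation schemes for geometric knapsack for packing spheres and fat objects. *ICALP*, 2024.
2. N. Bansal, J. R. Correa, C. Kenyon, M. Sviridenko. Bin packing in multiple dimensions: inapproximability results and approximation schemes. *Math. Oper. Res.* 31, 2006.
3. F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32, 1946.
4. V. E. Beneš. *Mathematical Theory of Connecting Networks and Telephone Traffic*. Academic Press, 1965.
5. M. Buchem, P. Deuker, A. Wiese. Approximating the geometric knapsack problem in near-linear time and dynamically. arXiv:2403.00536.
6. M. Cáceres, S. Kisfaludi-Bak, S. Odak. Shifting is optimal under Gap-ETH: a lower bound framework for geometric approximation schemes. arXiv:2607.06069.
7. V. G. Chagas, E. Dell'Arriva, F. K. Miyazawa. A framework for efficient approximation schemes on geometric packing problems of $d$-dimensional fat objects. arXiv:2405.00246.
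8. T. M. Chan. Polynomial-time approximation schemes for packing and piercing fat objects. *J. Algorithms* 46, 2003.
9. L. Chen, K. Jansen, G. Zhang. On the optimality of approximation schemes for the classical scheduling problem. arXiv:1310.0398.
10. L. Chen, L. Tao, J. Verschae. Tight running times for minimum $\ell_q$-norm load balancing: beyond exponential dependencies on $1/\epsilon$. arXiv:2107.06261.
11. E. Dell'Arriva, L. de Oliveira Silva, F. K. Miyazawa. Geometric bin packing beyond convexity: approximation schemes without augmentation. arXiv:2611.04829.
12. E. D. Demaine, S. P. Fekete, R. J. Lang. Circle packing for origami design is hard. arXiv:1008.1224.
13. F. Eisenbrand, R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. arXiv:1707.00481.
14. T. Erlebach, K. Jansen, E. Seidel. Polynomial-time approximation schemes for geometric intersection graphs. *SIAM J. Comput.* 34, 2005.
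15. S. Heydrich, A. Wiese. Faster approximation schemes for the two-dimensional knapsack problem. *SODA*, 2017.
16. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
17. K. Jansen, K.-M. Klein, J. Verschae. Closing the gap for makespan scheduling via sparsification techniques. *Math. Oper. Res.* 45, 2020.
18. K. Jansen, F. Land, K. Land. Bounding the running time of algorithms for scheduling and packing problems. *SIAM J. Discrete Math.* 30, 2016.
19. D. Jeulin. Some dense random packings generated by the dead leaves model. *Image Anal. Stereol.* 38, 2019.
20. S. Kushagra. Three-dimensional matching is NP-hard. arXiv:2003.00336.
21. H. W. Lenstra, Jr. Integer programming with a fixed number of variables. *Math. Oper. Res.* 8, 1983.
22. J. Y.-T. Leung, T. W. Tam, C. S. Wong, G. H. Young, F. Y. L. Chin. Packing squares into a square. *J. Parallel Distrib. Comput.* 10, 1990.
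23. F. K. Miyazawa, L. L. C. Pedrosa, R. C. S. Schouery, M. Sviridenko, Y. Wakabayashi. Polynomial-time approximation schemes for circle and other packing problems. *Algorithmica* 76, 2016.

## A Omitted Proofs

**The net of rotations.** Every rotation is the square of $(\mathrm{Id}-A)(\mathrm{Id}+A)^{-1}$ for some skew-symmetric matrix $A$ of norm at most $1$. Restricting the entries of $A$ to multiples of $\varepsilon^3$ in $[-1,1]$ gives the net used in Section 2.3.

**Proof of Lemma 3.** The body $B'$ contains a ball of constant radius $\rho'$ about the origin. For a constant $c$, the set $(1+2c\varepsilon)B'\setminus(1+c\varepsilon)B'$ has volume at least $c\varepsilon\operatorname{vol}B'$. Its distance from $B'$, and from the exterior of $(1+3c\varepsilon)B'$, is at least $c\varepsilon\rho'$. If $c\rho'>d$, every cell of level $k$ meeting this set lies in $(1+3c\varepsilon)B'\setminus B'$. For large $c$, these cells have enough volume, over all $m$ shells, for consecutive filling. ∎

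**Proof of Lemma 4.** Replace each padded item by a candidate contained in it, and choose the shift $a$ uniformly at random. An item of octave $j\ge q+k$ is cut by the grid of level $j-k$ with probability at most

$$d\,\frac{2^{-j}+2^{-q-D}}{2^{k-j}}\le2d\varepsilon.$$

Take a shift for which the volume of the cut items is at most its expectation, and delete those items. ∎

**Proof of Lemma 5.** A configuration has $TD$ entries, each at most $2^{O(D)}$. This bounds the number of configurations.

Fix one of the $2^{dD}$ shifts $a$. Build the quadtree whose root, of level $-1$, is $[0,2]^d-a$. Assign each item to the smallest node containing it. A packing is tidy for $a$ exactly when every item assigned to a node of level $h$ has octave at most $h+k$. Nodes of level greater than $D+O(1)$ contain no item, so $2^{O(D)}$ nodes suffice.

An item *crosses* a node $Q'$ of level $h$ if it meets $Q'$ without being contained in it. Such an item is assigned to a proper ancestor of $Q'$. In a tidy packing, its octave $j$ is therefore less than $h+k$.

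Shrink the item by the factor $2^{j-h-k}$ toward one of its points on the boundary of $Q'$. This gives a subset of volume $\Omega((\varepsilon2^{-h})^d)$ within distance $\varepsilon2^{-h}$ of that boundary. Hence at most $H=O(\varepsilon^{1-d})$ items cross $Q'$. Only $(1/\varepsilon)^{O(1)}$ candidates of octave at most $h+k$ meet $Q'$. So there are $2^{O(kH)}$ possibilities for the set $X$ of crossing items.

For each pair $(Q',X)$, we compute the count vectors of all tidy families that lie in $Q'$ and in the container and are disjoint from $X$. We store one family per vector.

To do this, enumerate the family $Y$ assigned to $Q'$ itself, checking that $X\cup Y$ is a packing. Each member of $Y$ crosses a child, so $|Y|\le2^dH$. For each child, look up the vectors computed for the members of $X\cup Y$ that cross it. Add one vector from each child to the count vector of $Y$, in all possible ways. Families inside different children are disjoint, so this produces exactly the required vectors.

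The root with $X=\emptyset$ gives all configurations for the shift $a$. The total time is $2^{O(D^2/\varepsilon+kH)}$. ∎

**Proof of Lemma 11.** Under ETH, exact cover by 3-sets with $M$ sets cannot be decided in time $2^{o(M)}$ [18, 20]. We reduce it to $2^{(\log M)^{O(1)}}$ instances of 4-Partition with $S+m\le M^{1+o(1)}$. The non-uniform statement follows from the same reductions.

*A matching problem.* For each set, create three *ports*, one for each of its elements, and let them form a *triple edge*. For an element lying in $f\ge1$ sets, create a path $a_1b_1a_2\cdots b_{f-1}a_f$ of *pair edges*. Join $a_i$ by a pair edge to the port of this element in its $i$th set.

In a perfect matching, exactly one $a_i$ of each path is matched to its port, and any choice of $i$ is possible. The ports of a set are covered either by its triple edge or all by pair edges. So a perfect matching exists if and only if an exact cover does.

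*Labels.* By Behrend's construction [3], we can give the sets distinct numbers $x_v\in[1,X]$ with no nontrivial three-term arithmetic progression, where $6M\le X=M^{1+o(1)}$. Label the ports of $v$ by $x_v$, $x_v+X$ and $-2x_v-X$, and put them in classes $1$, $2$ and $3$. The other vertices form class $0$ and receive distinct labels in $(2X,3X]$. Choose $r$ with $6X<2^r=O(X)$.

The pair edges form a graph of maximum degree at most three. Split them into five matchings and orient them arbitrarily. For each matching, map $\operatorname{label}(u)$ to $-\operatorname{label}(u')$ for every edge $(u,u')$. Extend this map to a permutation of the integers in $[-2^{r-1},2^{r-1})$.

The Beneš network [4] writes this permutation as a product of $2r-1$ permutations, each of which changes every number by $0$ or by plus or minus a power of two. An edge thus yields a sequence $y_0,\dots,y_{2r-1}$. Replace the edge by a path of $2r-1$ edges whose $i$th inner vertex has label $(-1)^iy_i$. The class of this vertex is the pair formed by the matching and $i$.

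The paths have odd length, so the existence of a perfect matching is unchanged. Labels are distinct within each class, and the label sums of pair edges take only $O(r)$ values.

*Signatures.* The *tag* of a vertex records its class and, for each incident pair edge, the class of the other endpoint and the label sum. There are $r^{O(1)}$ tags. The *signature* of a set of vertices is the multiset of its tags together with the sum of its labels.

Any set with the signature of an edge is an edge. For pairs, the tag of one vertex shows that it has a neighbor with the same class and label as the other vertex, and these determine a vertex uniquely. For triples, the label sum gives $x_u+x_v=2x_{v'}$, which forces $u=v=v'$.

*Numbers.* Edges have $r^{O(1)}$ signatures. Guess how many edges of each signature a perfect matching uses, and let $m$ be their total. There are $2^{r^{O(1)}}$ guesses, and we keep those that cover the right number of vertices. Add one dummy vertex, with a new tag and label $0$, for each guessed pair edge, and include a dummy in each pair signature. There are now $3m$ vertices.

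Number the tags $1,\dots,G$. A vertex with tag $g$ and label $y$ receives the positive value

$$2^{r+2}\,(g+4Gg^2+16G^3g^3)+y.$$

A sum of three values determines the label sum and the first three power sums of the tags. It therefore determines the signature.

Let $S$ be seven times the largest value. For each guessed edge, add a *connector*, whose value is $S$ minus the sum of values corresponding to its signature. Discard the guess unless the $4m$ numbers sum to $mS$.

Every connector exceeds $S/2$, so each quadruple of a solution contains exactly one. Its other three members have the signature of that connector, and hence form an edge. A solution thus gives a perfect matching. Conversely, a perfect matching gives a solution for the right guess. Finally, $S+m=Xr^{O(1)}=M^{1+o(1)}$. ∎
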